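\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\surf}{\mathbf{S}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Aut}{Aut}
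\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\PMCG}{PMCG}
\DeclareMathOperator{\CMG}{CMG}

\title[Lifting mapping class groups]
{An obstruction to lifting mapping class groups to Calabi-Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridgeland and Smith described the reachable autoequivalences of the 3-Calabi-Yau category of a marked surface as an extension of the signed mapping class group by spherical twists. We prove that this extension never splits in genus at least three, and that for surfaces with boundary it does not split over any subgroup of finite index. We also obtain results in genus two and for the quivers of higher rank. The proof rests on an obstruction for all quivers with homogeneous potential: the dilogarithm class of the cluster modular group vanishes on every subgroup that lifts to the category.
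\end{abstract}

\keywords{Calabi-Yau categories, spherical twists, quivers with potential, mapping class groups, dilogarithm identities}

\maketitle

\section{Introduction}

A triangulation $\TT$ of a marked surface $\surf$ determines a quiver, and flips of triangulations correspond to mutations of quivers \cite{FG1,FST}. In this way the mapping class group $\MCG(\surf)$ acts on the associated cluster algebra. Labardini-Fragoso \cite{LF} equipped these quivers with potentials that are compatible with mutation in the sense of \cite{DWZ}. By a theorem of Keller-Yang \cite{KY}, the finite-dimensional derived category $\D(\surf)$ of the corresponding Ginzburg dg algebra is then independent of $\TT$, up to equivalence.

It follows that each mapping class is realized by an autoequivalence of $\D(\surf)$. This autoequivalence is not unique, since a flip can be performed by tilting in either of two directions, and the results differ by a spherical twist. Bridgeland-Smith \cite[Theorem~9.9]{BS} showed that this is the only ambiguity. Outside a short list of exceptions, which in positive genus consists of the closed surfaces with one puncture, there is an exact sequence
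\begin{equation}\label{eq:BS}
1\to\ST(\surf)\to\Aut^\circ\D(\surf)\to\MCG(\surf)\ltimes(\Z/2)^r\to1 .
\end{equation}
Here $r$ is the number of punctures, $\ST(\surf)$ is the spherical twist group, and $\Aut^\circ\D(\surf)$ is the group of reachable autoequivalences, both taken modulo those that fix all the simples. Goncharov \cite{G} constructed analogous categories from the Fock-Goncharov quivers for $\mathrm{PGL}_m$. There too the group of symmetries is an extension of the mapping class group.

This leaves the problem of whether the mapping class group itself acts on the category, that is, whether \eqref{eq:BS} splits over $\MCG(\surf)$. Such a splitting is necessary if $\D(\surf)$ is to be attached to $\surf$ functorially and compatibly with flips. To our knowledge the problem has not been decided in the literature. We answer it negatively.

\begin{thmx}[see Theorem~\ref{thm:surf}]\label{thma}
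Let $\surf$ be a marked surface of genus $g\ge2$ with $r$ punctures.
\begin{enumerate}
\item The group $\MCG(\surf)$ does not lift to $\D(\surf)$, except possibly when $\surf$ is closed and $(g,r)=(2,2)$.
\item If $\partial\surf\ne\emptyset$ and $(g,r)\ne(2,0)$, then no subgroup of finite index in $\MCG(\surf)$ lifts to $\D(\surf)$.
\end{enumerate}
\end{thmx}

Our notion of a lift (Definition~\ref{def:lift}) only involves isomorphism classes of simple objects, and any section of \eqref{eq:BS} provides one. Theorem~\ref{thm:higher} gives corresponding statements for $\mathrm{PGL}_m$. We make no claim in genus zero or one, or about subgroups of finite index when $\surf$ is closed.

The obstruction behind Theorem~\ref{thma} is not special to surfaces. The cluster modular group $\CMG(Q)$ of any quiver $Q$ carries a class $c_Q\in H^2(\CMG(Q);\Z)$, which records the constant terms of dilogarithm identities. We say that a potential is \emph{homogeneous of order $e$} if, for some weights on the arrows in an abelian group, all its cycles have the same weight and this weight has order $e$. Infinite order is recorded as $e=0$.

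\begin{thmx}[Theorem~\ref{thm:obs}]\label{thmb}
Let $(Q,W)$ be a quiver with potential, with $W$ homogeneous of order $e$. If a subgroup $G$ of $\CMG(Q)$ lifts to the 3-Calabi-Yau category of $(Q,W)$, then $c_Q$ vanishes in $H^2(G;\Z/2e\Z)$.
\end{thmx}

The class $c_Q$ and its link with the Weil-Petersson form go back to Fock-Goncharov \cite{FG2}. Related central extensions arising from quantum Teichm\"uller theory were computed by Funar-Sergiescu \cite{FS} and Funar-Kashaev \cite{FK}. The former identify their extension of Thompson's group with the one obtained by abelianizing a braid group, and Theorem~\ref{thmb} may be seen as a categorical counterpart of this. Our proof uses the determinant of a Burau-type representation on a graded Grothendieck group, a construction due to Khovanov-Seidel \cite{KhS} in type $A$.

For unpunctured surfaces, King-Qiu \cite{KQ2} describe the autoequivalences through the fundamental group of a space of quadratic differentials. There the splitting problem becomes a section problem, of the kind solved by Chen-Salter \cite{CS} for the Birman sequence, and the tautological relations on strata \cite{C} point to the same obstruction as ours. We use no such description, which is what allows punctures and higher rank. The splittings found by Keating-Smith-Wemyss \cite{KSW} concern a different map, namely symplectic monodromy.

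Section~\ref{sec:pre} collects the background. In Section~\ref{sec:exp} we control the exponent sum of a relation between spherical twists. Theorem~\ref{thmb} is proved in Section~\ref{sec:obs}, and it is applied to surfaces in Section~\ref{sec:app}.

We work over an algebraically closed field of characteristic zero. Words in mutations are read from left to right, and $[x]_+=\max(x,0)$.

\section{Preliminaries}\label{sec:pre}

\subsection{Hearts and simple tilts}

Let $(Q,W)$ be a quiver with potential, where $Q$ has vertices $1,\dots,n$ and has no loops or 2-cycles. Let $\D=\D(Q,W)$ be the finite-dimensional derived category of its complete Ginzburg dg algebra \cite{KY}. This category is 3-Calabi-Yau, and it has a canonical heart $\h$ of finite length with simples $S_1,\dots,S_n$. The twist along a spherical object $E$ is the autoequivalence \cite{ST}
\[
\phi_E(X)=\Cone\bigl(\Hom^\bullet(E,X)\otimes E\to X\bigr).
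\]

From now on, a \emph{heart} is the heart of a bounded t-structure, of finite length, together with an ordering $E_1,\dots,E_n$ of its simples. We call it \emph{regular} if, for all $i$ and $j$, at least one of $\Ext^1(E_i,E_j)$ and $\Ext^1(E_j,E_i)$ vanishes. The simples of a regular heart are spherical. Its exchange matrix is the matrix of the Euler form,
\[
b_{ij}=\chi(E_i,E_j)=\dim\Ext^1(E_j,E_i)-\dim\Ext^1(E_i,E_j).
\]
The heart $\h$ is regular. We fix conventions so that its matrix $B$ is the exchange matrix of $Q$.

A regular heart has a forward tilt $\mu_k^+$ and a backward tilt $\mu_k^-$ at each $k$, and these operations are inverse to each other. By \cite[\S5]{KQ1}, the $k$-th simple of $\mu_k^\pm$ is $E_k[\pm1]$, and for $j\ne k$ the $j$-th simple is
\begin{equation}\label{eq:tilt}
\begin{aligned}
E_j^+&=\Cone\bigl(E_j\to\Ext^1(E_j,E_k)^*\otimes E_k[1]\bigr)[-1],\\
E_j^-&=\Cone\bigl(\Ext^1(E_k,E_j)\otimes E_k[-1]\to E_j\bigr).
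\end{aligned}
\end{equation}
In the Grothendieck group we therefore have
\begin{equation}\label{eq:class}
[E_k^\pm]=-[E_k],\qquad [E_j^\pm]=[E_j]+[\pm b_{kj}]_+[E_k].
\end{equation}
So both tilts change the matrix of the Euler form by the matrix mutation $\mu_k$. Moreover,
\begin{equation}\label{eq:twist}
E_j^-\cong\phi_{E_k}(E_j^+)\qquad\text{for all }j.
\end{equation}
For $j=k$ this holds because $\phi_{E_k}(E_k)\cong E_k[-2]$. Let $j\ne k$. If $\Ext^1(E_j,E_k)=0$, then $E_j^+=E_j$ and $E_j^-=\phi_{E_k}(E_j)$. If $\Ext^1(E_k,E_j)=0$, then $E_j^-=E_j$ and $E_j^+=\phi_{E_k}^{-1}(E_j)$.

\subsection{The cluster modular group and the dilogarithm class}

A \emph{word} is a finite sequence of mutations $\mu_k$ and permutations of $\{1,\dots,n\}$. Its inverse is obtained by reversing the sequence and inverting the permutations. Words act on $Y$-seeds $(B,y)$. Permutations act by relabelling, and $\mu_k$ acts by matrix mutation and by
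\[
y_k'=y_k^{-1},\qquad y_j'=y_j\,y_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}\quad(j\ne k).
\]
A word is a \emph{loop} if it fixes $B$. It is a \emph{period} if it fixes $(B,y)$, where the $y_i$ are indeterminates. The \emph{cluster modular group} $\CMG(Q)$ consists of the loops under concatenation, with $p$ and $p'$ identified if $p'p^{-1}$ is a period \cite{FG2}.

The $c$-vectors along a word are the exponent vectors of the tropical $y$-variables \cite{FZ}. They start as the standard basis. Each of them has a sign $\varepsilon=\pm1$, and mutation at a vertex $k$ whose $c$-vector has sign $\varepsilon$ acts by
\begin{equation}\label{eq:c}
\mathbf c_k'=-\mathbf c_k,\qquad \mathbf c_j'=\mathbf c_j+[\varepsilon b_{kj}]_+\mathbf c_k.
\end{equation}
Let $\varepsilon_t$ be the sign that occurs at the $t$-th mutation of a word $p$. We call these the \emph{tropical signs} of $p$. For a period $p$, put
\[
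\nu(p)=\sum_t\varepsilon_t.
\]

Let $L$ be the Rogers dilogarithm, with $L(0)=0$ and $L(1)=\pi^2/6$, and put
\[
R(u)=L\Bigl(\frac{\exp u}{1+\exp u}\Bigr)-\frac{\pi^2}{12}.
\]
The function $R$ is odd and satisfies
\begin{equation}\label{eq:dR}
\diff R=\tfrac12(v\,\diff u-u\,\diff v),\qquad v=\log(1+\exp u).
\end{equation}

\begin{theorem}[Nakanishi {\cite[\S6]{Nak}}]\label{thm:nak}
Let $p$ be a period, and give the initial $y$-variables arbitrary positive values. Let $y(t)$ be the value of the variable at which the $t$-th mutation is performed, just before that mutation. Then
\[
\sum_tR\bigl(\log y(t)\bigr)=-\frac{\pi^2}{12}\,\nu(p).
\]
\end{theorem}

Since $R$ is odd, this shows that $\nu$ is unchanged by cancelling a subword $qq^{-1}$ and by conjugating with a loop. It is also additive under concatenation of periods. Choose a loop $p_\gamma$ representing each $\gamma\in\CMG(Q)$. Then
\begin{equation}\label{eq:cocycle}
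(\gamma,\gamma')\mapsto\nu\bigl(p_\gamma\,p_{\gamma'}\,p_{\gamma\gamma'}^{-1}\bigr)
\end{equation}
is a 2-cocycle, and other choices change it by a coboundary.

\begin{definition}
The \emph{dilogarithm class} $c_Q\in H^2(\CMG(Q);\Z)$ is the class of \eqref{eq:cocycle}.
\end{definition}

\section{Exponent sums of spherical twists}\label{sec:exp}

In this section and the next, the arrows of $Q$ have weights in an abelian group $A$, and every cycle of $W$ has weight $d\in A$. We let $e\ge0$ be the generator of $\{j\in\Z\mid jd=0\}$.

\subsection{The graded category}

By Koszul duality, $\D$ is the homotopy category of twisted complexes over a minimal cyclic $A_\infty$-category with objects $S_1,\dots,S_n$; see \cite[\S8.1]{KS} and the appendix of \cite{KY}. Apart from the identities, its morphism spaces have a basis with one element of degree $1$ and one of degree $2$ for each arrow, and one element of degree $3$ for each vertex. Its structure constants are given by the cyclic pairing and the coefficients of $W$.

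For an arrow of weight $w$, give the two basis elements weights $w$ and $d-w$. Give the elements of degree $3$ weight $d$. All the operations then preserve weights, and the cyclic pairing is homogeneous. Homogeneous twisted complexes form a triangulated category $\D^\gr$, with weight shifts $\sh a$ for $a\in A$ and an exact forgetful functor $F\colon\D^\gr\to\D$. With a suitable sign convention for the shifts, we have
\begin{gather}
\Hom(FX,FY)=\bigoplus_{a\in A}\Hom(X\sh a,Y),\label{eq:forget}\\
\Hom(X,Y)\cong\Hom(Y\sh d,X[3])^*.\label{eq:serre}
\end{gather}
The objects $S_i\sh a$ are the simples of a bounded t-structure of finite length. Hence $K_0(\D^\gr)$ is free on the $[S_i]$ over the group ring $\Z[A]$. We write $q^a$ for the element of $\Z[A]$ that acts as $\sh a$.

An object of $\D$ is \emph{gradable} if it is isomorphic to some $FX$. Let $E$ be an object of $\D^\gr$ such that $FE$ is spherical. The evaluation map is homogeneous, so the twist along $FE$ lifts to an autoequivalence
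\[
\widetilde\phi_E(X)=\Cone\Bigl(\bigoplus_{a\in A}\Hom^\bullet(E\sh a,X)\otimes E\sh a\to X\Bigr)
\]
of $\D^\gr$, which commutes with the weight shifts.

\begin{lemma}\label{lem:det}
The $\Z[A]$-linear automorphism of $K_0(\D^\gr)$ induced by $\widetilde\phi_E$ has determinant $q^d$.
\end{lemma}

\begin{proof}
The automorphism is $x\mapsto x-h(x)[E]$, where $h$ is the $\Z[A]$-linear form
\[
h([X])=\sum_{a,j}(-1)^j\dim\Hom(E\sh a,X[j])\,q^a .
\]
Its determinant is $1-h([E])$. As $FE$ is spherical, \eqref{eq:forget} and \eqref{eq:serre} give $h([E])=1-q^d$.
\end{proof}

\subsection{Framing}

A product of twists that fixes the simples of $\D$ could a priori shift their weights in $\D^\gr$. We rule this out by enlarging the quiver.

\begin{construction}
Let $\widehat Q$ be obtained from $Q$ by adding a vertex $i'$ and an arrow $i'\to i$ of weight zero, for each vertex $i$. Put $\widehat\D=\D(\widehat Q,W)$ and let $\widehat\h$ be its canonical heart. The description by twisted complexes shows that $\D$ is the full triangulated subcategory of $\widehat\D$ generated by $S_1,\dots,S_n$, and similarly in the graded case. The heart $\h$ is a Serre subcategory of $\widehat\h$. A spherical object of $\D$ is spherical in $\widehat\D$, and its twist on $\widehat\D$ restricts to its twist on $\D$.
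\end{construction}

\begin{lemma}\label{lem:frame}
Let $\beta$ be a product of twists and inverse twists along spherical objects of $\D$, acting on $\widehat\D$. If $\beta(S_j)\cong S_j$ for $1\le j\le n$, then $\beta(S_{i'})\cong S_{i'}$ for all $i$.
\end{lemma}

\begin{proof}
Put $X=\beta(S_{i'})$. It is obtained from $S_{i'}$ by repeatedly taking cones with objects of $\D$. Consider the long exact cohomology sequences in the quotient $\widehat\h/\h$. They show that $H^l(X)\in\h$ for $l\neq0$, and that $H^0(X)$ has exactly one composition factor outside $\h$, namely $S_{i'}$. The hypothesis gives
\begin{equation}\label{eq:van}
\Hom(X,S_j[l])\cong\Hom(S_{i'},S_j[l])=0\qquad(1\le j\le n,\ l\notin\{1,2\}).
\end{equation}

Let $b\le0\le t$ be the lowest and highest degrees in which $X$ has cohomology. A simple quotient $S$ of $H^t(X)$ gives a nonzero map $X\to S[-t]$. By \eqref{eq:van}, $S\notin\h$, and so $t=0$. A simple subobject $S$ of $H^b(X)$ gives a nonzero map $S[-b]\to X$, and hence, by duality, a nonzero map $X\to S[3-b]$. Again $S\notin\h$, and so $b=0$.

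Thus $X$ lies in $\widehat\h$ and has no simple subobject or quotient in $\h$. In particular $S_{i'}$ is a subobject of $X$. The quotient $X/S_{i'}$ lies in $\h$, and therefore vanishes.
\end{proof}

\begin{proposition}\label{prop:exp}
Let $E_1,\dots,E_l$ be gradable spherical objects of $\D$ and let $\beta=\phi_{E_1}^{m_1}\cdots\phi_{E_l}^{m_l}$. If $\beta(S_i)\cong S_i$ for all $i$, then $m_1+\dots+m_l\in e\Z$.
\end{proposition}

\begin{proof}
Choose gradings of the $E_j$, and let $\widetilde\beta$ be the resulting lift of $\beta$ to $\widehat\D^\gr$. By Lemma~\ref{lem:frame}, we have $F\widetilde\beta(S_v)\cong S_v$ for every vertex $v$ of $\widehat Q$. This isomorphism spans a one-dimensional space of morphisms, so it is homogeneous by \eqref{eq:forget}. Hence $\widetilde\beta(S_v)\cong S_v\sh{a_v}$ for some $a_v\in A$.

Each of the twists acts trivially on $K_0(\widehat\D^\gr)/K_0(\D^\gr)$, which is free on the $[S_{i'}]$. So $a_{i'}=0$. Next, $\Hom^\bullet(S_{i'},S_i\sh a)$ is nonzero for exactly one $a\in A$, because a single arrow joins $i'$ and $i$. Applying $\widetilde\beta$ shows that it is also nonzero for $a+a_i$. So $a_i=0$.

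Therefore $\widetilde\beta$ is the identity on $K_0(\widehat\D^\gr)$. By Lemma~\ref{lem:det}, applied to $\widehat Q$, its determinant is $q^{(m_1+\dots+m_l)d}$. It follows that $(m_1+\dots+m_l)d=0$.
\end{proof}

\section{The obstruction to lifting}\label{sec:obs}

We first compute the signed length of a closed path of tilts (Proposition~\ref{prop:closed}). Theorem~\ref{thmb} follows by applying this to the closed paths supplied by a lift.

\subsection{Closed paths of tilts}

Let $p$ be a word, and let $s=(s_t)$ assign a sign to each of its mutations. Put $|s|=\sum_ts_t$. Starting from $\h$, we interpret the $t$-th mutation $\mu_k$ as the tilt $\mu_k^{s_t}$, and each permutation as a reordering of the simples. We call $(p,s)$ \emph{admissible} if every heart obtained in this process is regular. In that case we write $\h(p,s)$ for the last heart. If $W$ is non-degenerate, then every signed word is admissible, by \cite{KY}.

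\begin{lemma}\label{lem:signs}
Let $(p,s)$ be admissible, and let $s'$ be another choice of signs. Then $(p,s')$ is admissible, and $\h(p,s')=\beta\h(p,s)$ for a product $\beta$ of powers of twists along gradable spherical objects, with exponent sum $(|s|-|s'|)/2$.
\end{lemma}

\begin{proof}
If $E_j$ and $E_k$ are gradable, then so are the cones in \eqref{eq:tilt}, as one sees by choosing homogeneous bases of the extension groups. By induction, all simples that occur along an admissible signed word are gradable.

It suffices to change one sign, say from $+$ to $-$, at a step where we tilt at a simple $E$. By \eqref{eq:twist}, this replaces the next heart by its image under $\phi_E$. Tilting commutes with autoequivalences, so the same holds for all later hearts. In particular they are still regular. The opposite change of sign applies $\phi_E^{-1}$.
\end{proof}

So admissibility is a property of the word $p$. The next lemma is due to Nagao \cite{Nag}; we include the short proof.

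\begin{lemma}\label{lem:trop}
If $p$ is an admissible period with tropical signs $\varepsilon$, then $\h(p,\varepsilon)=\h$.
\end{lemma}

\begin{proof}
Call a heart intermediate if its objects have $\h$-cohomology only in degrees $-1$ and $0$. Every simple of an intermediate heart lies in $\h$ or in $\h[1]$, according to the sign of its class. A forward tilt at a simple in $\h$, or a backward tilt at a simple in $\h[1]$, gives another intermediate heart, by \eqref{eq:tilt}.

Comparing \eqref{eq:class} with \eqref{eq:c}, we see by induction that all hearts along $(p,\varepsilon)$ are intermediate, and that the classes of their simples are the $c$-vectors. As $p$ is a period, the last $c$-vectors are the standard basis. So the $i$-th simple of $\h(p,\varepsilon)$ is an object of $\h$ of class $[S_i]$, and hence is $S_i$.
\end{proof}

\begin{proposition}\label{prop:closed}
Let $p$ be an admissible period. If $\h(p,s)=\h$, then $|s|\equiv\nu(p)\pmod{2e}$.
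\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:signs} and~\ref{lem:trop}, we have $\h=\h(p,s)=\beta\h(p,\varepsilon)=\beta\h$, where $\beta$ has exponent sum $(\nu(p)-|s|)/2$. Our hearts are ordered, so $\beta(S_i)\cong S_i$ for each $i$. Now apply Proposition~\ref{prop:exp}.
\end{proof}

\subsection{Lifts/Proof of Theorem~\ref{thmb}}

\begin{definition}\label{def:lift}
Let $\alpha\colon G\to\CMG(Q)$ be a group homomorphism. A \emph{lift} of $G$ to $\D$ is a family of autoequivalences $\rho(\gamma)$ of $\D$, for $\gamma\in G$, such that
\begin{itemize}
\item $\rho(\gamma)\rho(\gamma')(S_i)\cong\rho(\gamma\gamma')(S_i)$ for all $\gamma$, $\gamma'$ and $i$;
\item for each $\gamma$ there are an admissible loop $p_\gamma$ representing $\alpha(\gamma)$ and signs $s_\gamma$ with $\rho(\gamma)\h=\h(p_\gamma,s_\gamma)$.
\end{itemize}
\end{definition}

The second condition is not affected by composing $\rho(\gamma)$ with twists along the $S_i$. Indeed, \eqref{eq:twist} shows that $\phi_{S_i}^{\pm1}\h$ is reached from $\h$ by the period $\mu_i\mu_i$, taken with two equal signs. In \eqref{eq:BS}, the autoequivalences over a mapping class $\gamma$ are those that take $\h$, up to such twists, to the heart obtained by tilting along flips from $\TT$ to $\gamma\TT$. So a section of \eqref{eq:BS} over a subgroup of $\MCG(\surf)$ gives a lift of that subgroup.

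\begin{theorem}\label{thm:obs}
If $G$ lifts to $\D$, then $\alpha^*c_Q$ vanishes in $H^2(G;\Z/2e\Z)$.
\end{theorem}

\begin{proof}
Let $\gamma,\gamma'\in G$. The signed word $(p_\gamma,s_\gamma)$ leads from $\h$ to $\rho(\gamma)\h$. Since tilting commutes with $\rho(\gamma)$, the signed word $(p_{\gamma'},s_{\gamma'})$ leads from there, through regular hearts, to $\rho(\gamma)\rho(\gamma')\h=\rho(\gamma\gamma')\h$. Reversing $(p_{\gamma\gamma'},s_{\gamma\gamma'})$, which negates its signs, brings us back to $\h$. The underlying word is a period, so Proposition~\ref{prop:closed} gives
\[
\nu\bigl(p_\gamma\,p_{\gamma'}\,p_{\gamma\gamma'}^{-1}\bigr)\equiv|s_\gamma|+|s_{\gamma'}|-|s_{\gamma\gamma'}|\pmod{2e}.
\]
The left side represents $\alpha^*c_Q$, and the right side is a coboundary.
\end{proof}

\section{An application to marked surfaces}\label{sec:app}

\subsection{Quivers and face potentials}

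Let $\surf$ be a connected oriented marked surface in the sense of \cite{FST}, of genus $g\ge2$ and with $r$ punctures. Let $\PMCG(\surf)$ be the subgroup of finite index in $\MCG(\surf)$ that fixes every marked point. Fix $m\ge2$. When $m\ge3$, we assume that $\surf$ is unpunctured or is closed with one puncture, so that no triangulation has a self-folded triangle.

Fix a triangulation $\TT$ without self-folded triangles, in which each puncture has valence at least three. One obtains such a triangulation by inserting punctures one at a time into triangles. Subdivide each triangle into $m^2$ small triangles. Colour black the $\binom m2$ small triangles that point the opposite way to the large one. The Fock-Goncharov quiver $Q_m(\TT)$ has the sides of the black triangles as its arrows, directed by the orientation of $\surf$, with the vertices on $\partial\surf$ removed \cite{FG1}.

The complement of the black triangles is a union of white regions. A \emph{face potential} is a linear combination of the cycles of $Q_m(\TT)$ that bound black triangles or white regions. The potential of \cite{LF}, for $m=2$, and the canonical potential of \cite{G} are of this form. Thus $\D(\surf)=\D(Q_2(\TT),W)$ for a face potential $W$.

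\begin{lemma}\label{lem:hom}
A face potential is homogeneous of order $e$, where $e=0$ if $\partial\surf\ne\emptyset$ and $e=m(2g-2+r)-r$ if $\surf$ is closed.
\end{lemma}

\begin{proof}
Consider the connected bipartite graph whose nodes are the black triangles and the white regions, and whose edges are the sides of the black triangles. Choose a spanning tree and a root, and give weight zero to the edges outside the tree. Working inwards from the leaves, we can give integer weights to the edges of the tree so that the weights add up to $1$ at each node other than the root.

If $\partial\surf\ne\emptyset$, take as root the white region at a marked point on the boundary. It does not contribute to the potential, and we are done.

If $\surf$ is closed, then the weights at the root add up to $1$ modulo the difference between the numbers of black and white nodes. There are $f=4g-4+2r$ triangles in $\TT$, and so $f\binom m2$ black nodes. The white nodes are $f\binom{m-2}2$ triangles, $\frac{3f}2(m-2)$ quadrilaterals along the arcs, and $r$ polygons around the punctures. The difference is $fm/2-r=e$.
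\end{proof}

\subsection{The dilogarithm class of a surface}

A flip of triangulations is realized by a sequence of mutations, and a closed sequence of flips gives a period; see \cite[\S10]{FG1}, and \cite{FST,FT} for $m=2$, where self-folded triangles are allowed. Joining $\TT$ to $\gamma\TT$ by flips thus defines a homomorphism $\MCG(\surf)\to\CMG(Q_m(\TT))$. Let
\[
c_m(\surf)\in H^2(\PMCG(\surf);\Z)
\]
be the pullback of the dilogarithm class.

Give positive lambda lengths to the arcs of $\TT$ and the boundary segments, and extend them to all arcs by the Ptolemy relation. Consider the flip that replaces the diagonal $13$ of a positively oriented quadrilateral $1234$ by $24$. Write $l_{ij}$ for the lambda lengths, so that $l_{13}l_{24}=l_{12}l_{34}+l_{23}l_{14}$. We attach to the flip the number
\[
z=\log\frac{l_{12}l_{34}}{l_{23}l_{14}}.
\]

\begin{lemma}\label{lem:flip}
Let $p$ be the period of $Q_m(\TT)$ given by a closed sequence of flips. Then
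\[
\frac{\pi^2}{12}\,\nu(p)=\pm\binom{m+1}{3}\sum_{\mathrm{flips}}R(z),
\]
where the sign depends only on the orientation conventions. In particular $c_m(\surf)=\pm\binom{m+1}3c_2(\surf)$.
\end{lemma}

\begin{proof}
Let $\bv_1,\dots,\bv_4$ be the standard basis of $\Z^4$. By \cite[\S10]{FG1}, a flip consists of $\binom{m+1}3$ mutations, indexed by the $a\in\Z_{\ge0}^4$ with $\sum a_i=m-2$. Their exchange relations are
\begin{equation}\label{eq:oct}
x_{a+\bv_1+\bv_3}\,x_{a+\bv_2+\bv_4}=x_{a+\bv_1+\bv_2}\,x_{a+\bv_3+\bv_4}+x_{a+\bv_2+\bv_3}\,x_{a+\bv_1+\bv_4}.
\end{equation}
Here the variables before the flip are the $x_b$ with $b_2b_4=0$, those after it are the $x_b$ with $b_1b_3=0$, and the variables on $\partial\surf$ are frozen. The ratios of the two monomials in the exchange relations transform as $y$-variables \cite[Proposition~3.9]{FZ}.

We specialize to the locus of the irreducible representation of $\mathrm{SL}_2$, as in \cite{DGG}, by putting
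\[
x_b=\prod_{i<j}l_{ij}^{\,b_ib_j}.
\]
This is consistent along the common side of two triangles. For each partition $\{i,j\}\cup\{k,l\}$ of $\{1,2,3,4\}$ we have
\[
x_{a+\bv_i+\bv_j}\,x_{a+\bv_k+\bv_l}=l_{ij}\,l_{kl}\prod_{u<w}l_{uw}^{\,2a_ua_w+a_u+a_w}.
\]
So \eqref{eq:oct} reduces to the Ptolemy relation, and the ratio of its two monomials is $\exp z$ for every $a$. For $m=2$ the ratio is $\exp z$ also in the presence of self-folded triangles, since the lambda length of the enclosing loop is the product of those of the two tagged radii \cite{FT}. The formula now follows from Theorem~\ref{thm:nak}.
\end{proof}

The lemma shows that $c_2(\surf)$ does not depend on $\TT$. It also shows that if $\surf_0$ is a subsurface of $\surf$ cut out by arcs, then $c_2(\surf_0)$ is the pullback of $c_2(\surf)$.

Let $\lambda\in H^2(\PMCG(\surf);\Z)$ be the first Chern class of the Hodge bundle, and let $\psi_1,\dots,\psi_r$ be the cotangent classes at the punctures. The following is a form of the known expression of the first Witten cycle as $12\kappa_1$ \cite{AC1,Mo}. We derive it in the form we need.

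\begin{proposition}\label{prop:class}
We have $c_2(\surf)=\pm12\,(12\lambda+\psi_1+\dots+\psi_r)$ in $H^2(\PMCG(\surf);\R)$.
\end{proposition}

\begin{proof}
Suppose first that $\surf$ is closed. The group $G=\PMCG(\surf)$ acts properly on the decorated Teichm\"uller space, which is contractible and has the lambda lengths of any triangulation as coordinates. For functions $x,y$ write $[x,y]=\frac12(x\,\diff y-y\,\diff x)$. For a triangulation $\TT'$, put
\[
\theta_{\TT'}=\sum_{\text{triangles}}\bigl([a,b]+[b,c]+[c,a]\bigr),
\]
where $a,b,c$ are the logarithms of the lambda lengths of the sides, in positive order.

Consider a flip. Let $a,b,c,d$ be the logarithms of $l_{12},l_{23},l_{34},l_{14}$, and let $x,x'$ be those of $l_{13},l_{24}$. Then $z=a-b+c-d$ and $x+x'=b+d+v$, with $v=\log(1+\exp z)$. The quadrilateral contributes $[a,b]+[c,d]+[x,z]$ before the flip and $[b,c]+[d,a]-[x',z]$ after it. Since $[b+d,z]=[b,c]+[d,a]-[a,b]-[c,d]$, the flip changes $\theta$ by
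\[
-[v,z]=-\diff R(z),
\]
where we used \eqref{eq:dR}. In particular $\Omega=\diff\theta_\TT$ is $G$-invariant.

For each $\gamma\in G$, choose a sequence of flips from $\TT$ to $\gamma\TT$, and let $h_\gamma$ be the sum of the functions $R(z)$ along it. Then $\gamma\theta_\TT-\theta_\TT=-\diff h_\gamma$. By Lemma~\ref{lem:flip}, the functions $h_\gamma+\gamma h_{\gamma'}-h_{\gamma\gamma'}$ are constant and form a cocycle representing $\pm\frac{\pi^2}{12}c_2(\surf)$. In the double complex of group cochains with values in differential forms, these identities say that
\[
[\Omega]=\pm\frac{\pi^2}{12}\,c_2(\surf)\quad\text{in }H^2(G;\R).
\]
By Penner \cite{P}, the form $2\Omega$ is, up to sign, the pullback of the Weil-Petersson form. By Wolpert \cite{W}, see also \cite{AC1}, the class of the latter is $2\pi^2\kappa_1$, where $\kappa_1=12\lambda+\sum\psi_i$. This proves the closed case.

If $\partial\surf\ne\emptyset$, glue a once-punctured disc to each boundary component, and regard all marked points as punctures. Then $\surf$ is cut out by arcs in a closed marked surface, and we pull back the formula for that surface. The group $\PMCG(\surf)$ is the group of mapping classes that fix $\partial\surf$ pointwise. It therefore fixes a tangent direction at each new puncture, and the corresponding cotangent classes pull back to zero.
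\end{proof}

\begin{lemma}\label{lem:nonzero}
The class $c_2(\surf)$ has the following properties.
\begin{enumerate}
\item If $r\ge1$, then it takes the value $12$ on some class in $H_2(\PMCG(\surf);\Z)$.
\item If $r=0$ and $g\ge3$, then it is nonzero in real cohomology.
\item If $r=0$ and $g=2$, then it is nonzero in integral cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_{g,r}^b$ be the pure mapping class group of genus $g$ with $r$ punctures and $b$ boundary components. For all $r$ and $b$, its abelianization is $\Z/10$ if $g=2$ and is trivial if $g\ge3$; see \cite{Ko}.

(1) Consider the central extension $\Z\to M_{2,0}^2\to M_{2,1}^1$, whose class is $\pm\psi_1$. It induces an isomorphism on abelianizations. By the five-term exact sequence, there is a class $\zeta\in H_2(M_{2,1}^1;\Z)$ with $\psi_1(\zeta)=1$. In genus two $\lambda$ is torsion, so $\lambda(\zeta)=0$. Embed a surface of genus two, with one boundary component and one puncture, in $\surf$. The image of $\pm\zeta$ is the required class, by Proposition~\ref{prop:class}.

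(2) The group $\PMCG(\surf)=M_{g,0}^b$ is a central extension of $M_{g,b}^0$ by $\Z^b$. The kernel of the pullback on $H^2(-;\R)$ is spanned by $\psi_1,\dots,\psi_b$. For $g\ge3$, the classes $\lambda,\psi_1,\dots,\psi_b$ are linearly independent in $H^2(M_{g,b}^0;\R)$, by \cite[Theorem~2.2]{AC2}. Hence $\lambda$ is nonzero on $\PMCG(\surf)$.

(3) Let $\surf_2$ and $\surf_3$ be the surfaces of genus two and three with one boundary component and one marked point. The surface $\surf_2$ is cut out by an arc in $\surf_3$. It is also cut out by an arc in $\surf$, unless it equals $\surf$. So it suffices to show that $c_2(\surf_2)\ne0$.

As $M_{3,0}^1$ is perfect, $H^2(M_{3,0}^1;\Z)$ is torsion-free. Proposition~\ref{prop:class} then gives $c_2(\surf_3)=\pm144\lambda$ integrally, and hence $c_2(\surf_2)=\pm144\lambda$. The class $\lambda$ has order $10$ on $M_{2,0}^0$; see \cite{V}. It still has order $10$ on $M_{2,0}^1$, because the map $M_{2,0}^1\to M_{2,0}^0$ is an isomorphism on abelianizations, and hence on the torsion of $H^2$. Since $10$ does not divide $144$, we are done.
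\end{proof}

\subsection{Non-existence of lifts}

\begin{theorem}\label{thm:surf}
Let $\surf$ have genus $g\ge2$, and let $\D=\D(Q_2(\TT),W)$ for a face potential $W$.
\begin{enumerate}
\item Unless $\surf$ is closed with $(g,r)=(2,2)$, the group $\PMCG(\surf)$ does not lift to $\D$. Hence neither does $\MCG(\surf)$.
\item If $\partial\surf\ne\emptyset$ and $(g,r)\ne(2,0)$, then no subgroup of finite index in $\MCG(\surf)$ lifts to $\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\partial\surf\ne\emptyset$. Then $e=0$ by Lemma~\ref{lem:hom}. By Theorem~\ref{thm:obs}, the class $c_2(\surf)$ vanishes on each subgroup of $\PMCG(\surf)$ that lifts. By Lemma~\ref{lem:nonzero} this class is nonzero, which gives (1). If $(g,r)\ne(2,0)$, it is nonzero in real cohomology. Restriction to a subgroup of finite index is injective on real cohomology, which gives (2).

Suppose that $\surf$ is closed, so that $r\ge1$ and $e=4g-4+r\ge5$. If $\PMCG(\surf)$ lifts, then Theorem~\ref{thm:obs} and Lemma~\ref{lem:nonzero}(1) show that $2e$ divides $12$. This forces $e=6$, that is, $(g,r)=(2,2)$.
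\end{proof}

The same argument applies in higher rank.

\begin{theorem}\label{thm:higher}
Let $m\ge3$, and let $\D=\D(Q_m(\TT),W)$ for a face potential $W$.
\begin{enumerate}
\item If $\surf$ is unpunctured and $g\ge3$, then no subgroup of finite index in $\MCG(\surf)$ lifts to $\D$.
\item If $\surf$ is closed with one puncture, $g\ge2$ and $m\ne2g-1$, then $\MCG(\surf)$ does not lift to $\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) we have $e=0$, and $c_m(\surf)$ is nonzero in real cohomology by Lemmas~\ref{lem:flip} and~\ref{lem:nonzero}. We conclude as before.

In case (2) we have $e=m(2g-1)-1$, and $c_m(\surf)$ takes the value $12\binom{m+1}3=2m(m^2-1)$ on some integral homology class. Suppose that there is a lift. Then $e$ divides $m(m^2-1)$. Since $e\equiv-1\pmod m$, we get $m^2-1=ke$ with $k\equiv1\pmod m$. As $e>m-1$, we have $k<m+1$, and so $k=1$. This means that $m=2g-1$.
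\end{proof}

\end{document}
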